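\documentclass[11pt]{amsart}
\usepackage[left=2.5cm,top=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TP}{\mathcal{P}^+}
\newcommand{\CP}{\overline{\mathcal{P}}^+}
\newcommand{\tf}{\mathbf{t}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[An inverse problem for the Boltzmann equation]{An Elementary Solution of an Inverse Problem for the Relativistic Boltzmann Equation}
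\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balehowsky, Kujanp\"a\"a, Lassas and Liimatainen showed that a globally hyperbolic spacetime of dimension $n\ge 3$ is determined up to isometry in the diamond $I^+(x^-)\cap I^-(x^+)$ by the source-to-solution map of the Boltzmann equation, measured near a timelike curve from $x^-$ to $x^+$. We give a short proof of their theorem that relies only on dominated convergence and textbook Lorentzian geometry. The light produced by two beams of massive particles has a sign, so its support tells which triples of geodesics have a common point. This information matches up the points of two spacetimes with equal data, and the first variation formula shows that the matching is an isometry. No microlocal analysis is needed, and the conformal class is not reconstructed as a separate step.
\end{abstract}

\maketitle
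\tableofcontents

\section{Introduction}

This paper concerns an observer who wants to learn the geometry of a spacetime by releasing particles and recording the light that their collisions send back. The particles obey the relativistic Boltzmann equation, the basic kinetic model for matter and radiation in a gravitational field. It was proved in \cite{BKLL} that such measurements determine the metric in the region that the particles can reach and the light can return from. Our purpose is to give a simpler proof of that result.

Let $(M,g)$ be a smooth globally hyperbolic spacetime. For $X\subset M$, we denote by $\TP X$, $L^+X$ and $\CP X=\TP X\cup L^+X$ the sets of future-directed timelike, lightlike and causal vectors based in $X$. The zero vector is excluded, and $\pi$ is the projection to the base point. A particle density is a function $u$ on $\CP M$. Let $\CC$ be a Cauchy surface, with causal future $\CC^+$ and causal past $\CC^-$. The Boltzmann equation with source $f$ is
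\begin{equation}\label{boltzmann}
\XX u-\QQ[u,u]=f \quad\text{on }\CP M,\qquad u=0\quad\text{on }\CP\CC^-.
\end{equation}
Here $\XX$ is the geodesic vector field, and the collision operator is
\begin{equation}\label{collision}
\QQ[u,v](x,p)=\int_{\Sigma_{x,p}}\big[u(x,p)v(x,q)-u(x,p')v(x,q')\big]A(x,p,q,p',q')\,dV .
\end{equation}
The set $\Sigma_{x,p}$ consists of the triples $(q,p',q')$ of causal vectors at $x$ with $p+q=p'+q'$. Using $(p',q')$ as coordinates, we regard it as a region in $(T_xM)^2$. It carries a smooth positive volume density $dV$ that depends smoothly on $(x,p)$. Functions on $\CP M$ are extended by zero to past-directed vectors. The collision kernel $A$ is a real function on the union $\Sigma$ of the sets $\{(x,p)\}\times\Sigma_{x,p}$, and we work with the class of kernels introduced in \cite{BKLL}.

\begin{definition}[Admissible kernels]\label{admissible}
Let $W\subset M$ be open and relatively compact. The kernel $A$ is \emph{admissible} with respect to $W$ if:
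\begin{enumerate}
\item $A$ is smooth on $\Sigma$.
\item $\pi(\supp A)$ is a compact set containing $W$.
\item $A(x,p,q,p',q')>0$ whenever $x\in W$, $p\in L_x^+M$, and $p',q'$ are timelike.
\item $\|A(x,p,\cdot)\|_{L^1(\Sigma_{x,p})}\le C$ for all $(x,p)\in\CP M$, with $C$ independent of $(x,p)$.
\item For each $(x,p)\in\CP M$, the function $\lambda\mapsto\|A(x,\lambda p,\cdot)\|_{L^1(\Sigma_{x,\lambda p})}$ vanishes at $\lambda=0$ and is continuously differentiable there.
\end{enumerate}
\end{definition}

As in \cite{BKLL}, we take $\CC$ so early that $\pi(\supp A)\subset\CC^+$. The \emph{source-to-solution map} $\Phi$ is defined on sources $f$ that are continuous, supported in a compact set $K\subset\CP\CC^+$, and small in a sense depending on $K$. It sends $f$ to the small bounded solution of \eqref{boltzmann}, which satisfies
\begin{equation}\label{linearbound}
\|\Phi(f)\|_\infty\le c_K\|f\|_\infty .
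\end{equation}
The equation and this bound are the only properties of $\Phi$ that we use. Condition (5) serves only to construct $\Phi$, and a short construction is included in Appendix~\ref{appendix}.

We can now state the main theorem of \cite{BKLL}.

\begin{theorem}\label{main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth globally hyperbolic spacetimes of dimension $n\ge3$. Suppose that they share an open set $V$, on which their metrics and time orientations agree. Let $\mu:[-1,1]\to V$ be a smooth future-directed timelike curve, let $-1<s^-<s^+<1$, and put
\[
x^\pm=\mu(s^\pm),\qquad W_j=I_j^+(x^-)\cap I_j^-(x^+)\subset M_j,\qquad j=1,2.
\]
Let $A_j$ be admissible with respect to $W_j$, with source-to-solution map $\Phi_j$. Assume that
\[
\Phi_1(f)|_{L^+V}=\Phi_2(f)|_{L^+V}
\]
for all small sources $f$ supported over $V$. Then there is a $C^\infty$ diffeomorphism $F:W_1\to W_2$ with $F^*g_2=g_1$.
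\end{theorem}

The spacetimes need not be geodesically complete, $\mu$ need not be a geodesic, and there are no assumptions on conjugate or cut points. The kernels are unknown and may differ.

Kurylev, Lassas and Uhlmann \cite{KLU} introduced higher order linearization for nonlinear wave equations. They also proved that the earliest light observation sets of the points of a region determine its conformal structure. The proof of Theorem~\ref{main} in \cite{BKLL}, which is the only earlier proof that we know, follows this route. It arranges singular beams to cross transversally in both spacetimes at once and computes the singularities of their interaction by the calculus of Fourier integral operators. It then extracts the earliest light observation sets, invokes the reconstruction theorem of \cite{KLU}, and finally determines the conformal factor. For the complementary problem of finding the kernel when the geometry is Euclidean, see \cite{LUY,LO,LY}.

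Intersections of geodesics have been used as data elsewhere. Feizmohammadi, Lassas and Oksanen \cite{FLO} recover the conformal structure from a three-to-one scattering relation between light rays. Larsson \cite{Larsson} recovers the metric from once-broken causal geodesics whose lengths are given. Ilmavirta and Uhlmann \cite{IU} use massive particles moving at nearly the speed of light to fix the conformal factor.

\subsection{Summary of the proof of Theorem \ref{main}}
The argument has three steps.

First, we send in two nonnegative beams of massive particles. By condition (3), the light that they produce at second order is the integral of a nonnegative function. Nothing can cancel, even at caustics. The data therefore tell exactly when two outgoing causal geodesics and one incoming light ray have a common point (Proposition~\ref{triples}). This replaces the microlocal analysis.

Second, we label a point $w$ by the part of the measurement set that lies in its causal future. A timelike geodesic through $w$ cannot meet an achronal light ray ending at $w$ before it reaches $w$. So $w$ is the first meeting point of the two, and the first step reveals its label. Matching labels gives a bijection $F$ that carries the timelike geodesics launched by the observer in $M_1$ to those in $M_2$ (Proposition~\ref{bijection}).

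Third, we compare the lengths of corresponding geodesics ending at $w$ and at $F(w)$. By the first variation formula, their difference is constant along a family. Both lengths tend to zero as the geodesics become lightlike, so the constant is zero (Lemma~\ref{lengths}). Thus $F$ intertwines the exponential maps on an open set of vectors. This gives smoothness and $F^*g_2=g_1$ together, and replaces both the reconstruction theorem of \cite{KLU} and the determination of the conformal factor.

Several ingredients are borrowed. From \cite{BKLL} we take the second linearization, the vanishing of the first term of \eqref{collision} on lightlike vectors, the support inclusion in Lemma~\ref{positivity}(a), and the idea of matching first intersection points. Our labels are a variant of the earliest light observation sets, and Lemma~\ref{labels}(b) is a version of their injectivity in \cite{KLU}. The division into an intersection relation and a purely geometric problem is as in \cite{FLO}. That first variation determines lengths up to a constant goes back to Michel \cite{Michel}; see also \cite{CW}. Reading off the smooth structure and the metric from exponential maps is the method of \cite{Larsson}. Everything that we need from these works is proved below. The only results quoted without proof are the standard facts in Section~\ref{causality}.

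\medskip
\noindent\textbf{Paper outline.} Section~\ref{prelim} sets up the geometry. Section~\ref{models} computes the second linearization, and Section~\ref{interactions} derives the intersection relation from it. The second and third steps are carried out in Section~\ref{proof}. The appendix treats the forward problem.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $x\ll y$ if a future-directed timelike curve leads from $x$ to $y$. We write $x\le y$ if $x=y$ or a future-directed causal curve does so. The corresponding futures and pasts are $I^\pm(x)$ and $J^\pm(x)$, and
\[
E^\pm(x)=J^\pm(x)\setminus I^\pm(x).
\]
For $\xi\in\CP M$, let $\gamma_\xi$ be the inextendible geodesic with initial vector $\xi$. We view $\dot\gamma_\xi(s)$ as a point of $TM$. The future and past \emph{rays} of $\xi$ are
\[
R^+(\xi)=\{\gamma_\xi(s):s\ge0\},\qquad R^-(\xi)=\{\gamma_\xi(s):s\le0\}.
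\]
Here and in integrals along geodesics, $s$ is restricted to the domain of $\gamma_\xi$. An index $j$ indicates that an object belongs to $M_j$. Statements without an index apply to each of the two spacetimes.

\subsection{Causal structure}\label{causality}
We use three standard facts about globally hyperbolic spacetimes.

\begin{enumerate}
\item[(G1)] The set $J^\pm(x)$ is closed and its interior is $I^\pm(x)$. Its boundary $E^\pm(x)$ is a topological hypersurface. See \cite[Lemmas 14.6, 14.22 and Corollary 14.27]{ONeill}.
\item[(G2)] If a piecewise smooth future-directed causal curve from $x$ to $y$ is not a reparametrized lightlike geodesic, then $x\ll y$ \cite[Proposition 10.46]{ONeill}. In particular, $x\le y\ll z$ and $x\ll y\le z$ each imply $x\ll z$. Also, every point of $E^\pm(x)\setminus\{x\}$ is joined to $x$ by a lightlike geodesic.
\item[(G3)] There is a smooth function $\tf:M\to\R$ with $d\tf>0$ on $\CP M$ whose level sets are Cauchy surfaces \cite{BS}. Every inextendible causal geodesic meets each level set \cite[Lemma 14.29]{ONeill}.
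\end{enumerate}

By (G3) and the implicit function theorem, the equation
\begin{equation}\label{sigma}
\tf\big(\gamma_\xi(\sigma(\xi,c))\big)=c
\end{equation}
defines a unique function $\sigma$ on $\CP M\times\R$, and $\sigma$ is smooth up to and including the lightlike vectors. In particular, $\tf$ maps every inextendible causal geodesic homeomorphically onto $\R$. It follows that rays are closed and that a nonempty closed subset of a future ray has a first point. It also follows that a causal geodesic visits a compact set only during a bounded parameter interval.

\subsection{The measurement set}
Let $U$ be the set of $y\in V$ for which there are future-directed timelike curves \emph{within $V$} from $x^-$ to $y$ and from $y$ to $x^+$. This set is open. It is the same for both spacetimes, and so is the metric on it, which we call $g$. By (G2),
\begin{equation}\label{convex}
\mu\big((s^-,s^+)\big)\subset U\subset J^+(U)\cap J^-(U)\subset W .
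\end{equation}
All our sources and observations will be based in $U$.

Causal rays from $U$ can be approximated by timelike ones through a given point:
\begin{equation}\label{perturb}
\text{if $\xi\in\CP U$ and $w\in R^+(\xi)$, there are $\xi_k\in\TP U$ with $\xi_k\to\xi$ and $w\in R^+(\xi_k)$.}
\end{equation}
Indeed, if $w=\gamma_\xi(a)$, approximate $\dot\gamma_\xi(a)$ by timelike vectors at $w$ and follow their geodesics backwards for parameter time $a$.

The next lemma shows that $J^+(w)\cap U$ can serve as a label for $w$. It is the only place where we need $n\ge3$.

\begin{lemma}\label{labels}
Let $w,w'\in W$.
\begin{enumerate}
\item[(a)] Neither $E^+(w)\cap U$ nor $E^-(w)\cap U$ is contained in a causal geodesic. In particular, each of them contains a point other than $w$.
\item[(b)] If $J^+(w)\cap U=J^+(w')\cap U$, then $w=w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x^-\notin J^+(w)$ and $x^+\in I^+(w)$, so $\mu$ meets $E^+(w)$ at a parameter in $(s^-,s^+)$. By (G1), $E^+(w)\cap U$ is then a nonempty topological manifold of dimension $n-1\ge2$. No continuous real function is injective on such a manifold, whereas $\tf$ is injective on every causal geodesic. The argument for $E^-(w)$ is the same.

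(b) Taking interiors gives $I^+(w)\cap U=I^+(w')\cap U$. Hence
\[
Z:=E^+(w)\cap U=E^+(w')\cap U .
\]
Choose $y\in Z\setminus\{w\}$, and let $\beta$ be an inextendible lightlike geodesic that leads from $w$ to $y$. A point $y'$ of $\beta$ shortly before $y$ lies in $J^+(w)\cap U$, and thus in $J^+(w')$. Travel from $w'$ to $y'$ along a causal curve and on to $y$ along $\beta$. Since $y\notin I^+(w')$, this path is an unbroken lightlike geodesic by (G2). Therefore $w'$ lies on $\beta$.

Suppose that $w\ne w'$. Any $z\in Z$ can be reached from the earlier of these two points by following $\beta$ to the later one and continuing along a causal curve. As $z$ lies in neither $I^+(w)$ nor $I^+(w')$, (G2) forces $z$ to lie on $\beta$. So $Z$ is contained in $\beta$, contrary to (a).
\end{proof}

\section{The Boltzmann model and its second linearization}\label{models}

For a function $H$ on $\CP M$ supported over a compact subset of $M$, set
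\[
(\XX^{-1}H)(\xi)=\int_{-\infty}^0H(\dot\gamma_\xi(s))\,ds .
\]
Integrated along geodesics, problem \eqref{boltzmann} reads
\begin{equation}\label{integrated}
u=\XX^{-1}f+\XX^{-1}\QQ[u,u].
\end{equation}

We use sources $f\in C_c(\TP U)$. Their small multiples are allowed in Theorem~\ref{main}, since $U\subset V$ and $U\subset W\subset\pi(\supp A)\subset\CC^+$. The function $v_f=\XX^{-1}f$ is continuous. It vanishes on $L^+M$, because the geodesic flow preserves $g(p,p)$.

For $f,h\in C_c(\TP U)$ and $\zeta\in L^+U$, define
\begin{equation}\label{B}
B(f,h)(\zeta)=\int_{-\infty}^0\int_{\Sigma_{x,p}}\big[v_f(x,p')v_h(x,q')+v_h(x,p')v_f(x,q')\big]A(x,p,q,p',q')\,dV\,ds,
\end{equation}
where $(x,p)=\dot\gamma_\zeta(s)$.

\begin{lemma}\label{linearization}
For $f,h\in C_c(\TP U)$ and $\zeta\in L^+U$, we have
\[
B(f,h)(\zeta)=\lim_{\eps\to0^+}\eps^{-2}\big[\Phi(\eps f)+\Phi(\eps h)-\Phi(\eps f+\eps h)\big](\zeta).
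\]
In particular, $B_1=B_2$ under the assumptions of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $u_\eps=\eps^{-1}\Phi(\eps f)$. These functions are uniformly bounded by \eqref{linearbound}, and \eqref{integrated} becomes
\[
u_\eps=v_f+\eps\,\XX^{-1}\QQ[u_\eps,u_\eps].
\]
By condition (4), the functions $\QQ[u_\eps,u_\eps]$ are uniformly bounded too. They are supported over the compact set $\pi(\supp A)$, which each causal geodesic visits only during a bounded parameter interval. Hence $u_\eps\to v_f$ pointwise. Dominated convergence, first on $\Sigma_{x,p}$ and then along the geodesic, gives
\[
\XX^{-1}\QQ[u_\eps,u_\eps]\to\XX^{-1}\QQ[v_f,v_f]\quad\text{pointwise.}
\]
Now $v_f$ vanishes at every $(x,p)=\dot\gamma_\zeta(s)$. So $v_f(\zeta)=0$, the first term of \eqref{collision} drops out, and
\[
\lim_{\eps\to0^+}\eps^{-2}\Phi(\eps f)(\zeta)=-\int_{-\infty}^0\int_{\Sigma_{x,p}}v_f(x,p')v_f(x,q')A\,dV\,ds .
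\]
Apply this to $f$, $h$ and $f+h$, and combine the three limits.
\end{proof}

\section{Particle interactions}\label{interactions}

We say that $\xi,\eta\in\CP U$ and $\zeta\in L^+U$ \emph{meet} in $M$ if
\[
R^+(\xi)\cap R^+(\eta)\cap R^-(\zeta)\ne\emptyset .
\]
No transversality is required, and the three geodesics need not be distinct.

\begin{lemma}\label{positivity}
Let $f,h\in C_c(\TP U)$ be nonnegative, and let $\zeta\in L^+U$.
\begin{enumerate}
\item[(a)] If $B(f,h)(\zeta)\ne0$, then $\xi,\eta,\zeta$ meet for some $\xi\in\supp f$ and $\eta\in\supp h$.
\item[(b)] If $f(\xi)>0$, $h(\eta)>0$, and $\xi,\eta,\zeta$ meet, then $B(f,h)(\lambda\zeta)>0$ for all small $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $v_f$ is nonnegative. It is positive exactly at the vectors $\dot\gamma_\xi(s)$ with $f(\xi)>0$ and $s\ge0$. The same holds for $v_h$. So wherever the bracket in \eqref{B} is nonzero, we have
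\[
x\in R^+(\xi)\cap R^+(\eta)\cap R^-(\zeta)\quad\text{for some }\xi\in\supp f,\ \eta\in\supp h .
\]
This proves (a). Moreover, wherever the bracket is nonzero, $p'$ and $q'$ are timelike and $x\in W$ by \eqref{convex}. Thus $A>0$ there by condition (3). The integrand of \eqref{B} is therefore nonnegative everywhere, for every $\zeta\in L^+U$.

For (b), let $w$ be a common point of the three rays, and let $p_0'$, $q_0'$ and $p_0$ be the velocities of $\gamma_\xi$, $\gamma_\eta$ and $\gamma_\zeta$ at $w$. The past ray of $\lambda\zeta$ passes through $w$ with velocity $\lambda p_0$. The sum $p_0'+q_0'$ is timelike, hence so is $q_0=p_0'+q_0'-\lambda p_0$ for small $\lambda>0$. Then $(q_0,p_0',q_0')$ is an interior point of $\Sigma_{w,\lambda p_0}$, and the integrand of $B(f,h)(\lambda\zeta)$ is positive there. By continuity, it is positive on a set of $(s,p',q')$ of positive measure.
\end{proof}

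From now on we work under the assumptions of Theorem~\ref{main}.

\begin{proposition}\label{triples}
Vectors $\xi,\eta\in\CP U$ and $\zeta\in L^+U$ meet in $M_1$ if and only if they meet in $M_2$.
\end{proposition}

\begin{proof}
Suppose that they meet in $M_1$. By \eqref{perturb}, there are timelike vectors $\xi_k\to\xi$ and $\eta_k\to\eta$ such that $\xi_k,\eta_k,\zeta$ meet in $M_1$. Choose nonnegative $f_k,h_k\in C_c^\infty(\TP U)$ with $f_k(\xi_k)>0$ and $h_k(\eta_k)>0$, whose supports shrink to $\xi$ and $\eta$ as $k\to\infty$. By Lemmas~\ref{linearization} and \ref{positivity}(b), there are $\lambda_k>0$ with
\[
B_2(f_k,h_k)(\lambda_k\zeta)=B_1(f_k,h_k)(\lambda_k\zeta)>0 .
\]
Rescaling a vector does not change its rays. So Lemma~\ref{positivity}(a), applied in $M_2$, yields vectors $\xi_k'\to\xi$ and $\eta_k'\to\eta$ and points
\[
z_k\in R_2^+(\xi_k')\cap R_2^+(\eta_k')\cap R_2^-(\zeta).
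\]
Since $\tf_2(\pi(\xi_k'))\le\tf_2(z_k)\le\tf_2(\pi(\zeta))$, we may pass to a subsequence along which $\tf_2(z_k)$ converges to some $c$. The function $\sigma_2$ of \eqref{sigma} is continuous, so
\[
z_k=\gamma^2_{\xi_k'}\big(\sigma_2(\xi_k',\tf_2(z_k))\big)\longrightarrow\gamma^2_\xi\big(\sigma_2(\xi,c)\big)\in R_2^+(\xi).
\]
In the same way, the limit lies on $R_2^+(\eta)$ and on $R_2^-(\zeta)$. The converse follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The Boltzmann equation enters the rest of the proof only through Proposition~\ref{triples}.

\subsection{The data determine the future of a collision}
For $\xi,\eta\in\CP U$, let
\[
C_j(\xi,\eta)=R_j^+(\xi)\cap R_j^+(\eta).
\]
This is a closed subset of $R_j^+(\xi)$. If it is nonempty, it has a first point $w$, and its causal future is $J_j^+(w)$.

\begin{lemma}\label{futures}
For all $\xi,\eta\in\CP U$, we have $J_1^+(C_1(\xi,\eta))\cap U=J_2^+(C_2(\xi,\eta))\cap U$.
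\end{lemma}

\begin{proof}
Let $y\in J_1^+(w)\cap U$, where $w\in C_1(\xi,\eta)$. By \eqref{convex} we have $w\in W_1$, so $x^-\notin J_1^+(w)$. Take a future-directed timelike curve in $V$ from $x^-$ to $y$. Apart from $x^-$, it lies in $U$. Its first point $z$ in $J_1^+(w)$ therefore belongs to $E_1^+(w)\cap U$.

By (G2), there is $\zeta\in L_z^+U$ with $w\in R_1^-(\zeta)$; if $z=w$, any such $\zeta$ will do. Thus $\xi,\eta,\zeta$ meet in $M_1$, and by Proposition~\ref{triples} they meet in $M_2$. It follows that $z\in J_2^+(C_2(\xi,\eta))$. The curve from $z$ to $y$ lies in $V$, so $y\in J_2^+(C_2(\xi,\eta))$ as well. The opposite inclusion follows by symmetry.
\end{proof}

\subsection{Construction of the map $F$}

\begin{proposition}\label{bijection}
There is a bijection $F:W_1\to W_2$ such that, for every $w\in W_1$,
\begin{equation}\label{samelabel}
J_1^+(w)\cap U=J_2^+(F(w))\cap U .
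\end{equation}
Moreover, if $w\in W_1$ lies on $R_1^+(\xi)$ for some $\xi\in\TP U$, then $F(w)$ lies on $R_2^+(\xi)$.
\end{proposition}

\begin{proof}
Fix $w\in W_1$. By Lemma~\ref{labels}(a) and (G2), there are $x\in E_1^-(w)\cap U$ and $\eta\in L_x^+U$ with
\begin{equation}\label{eta}
\gamma^1_\eta(1)=w .
\end{equation}
Let $\xi\in\TP U$ be any vector with $w\in R_1^+(\xi)$. Such vectors exist by \eqref{perturb}. Then $w$ is the first point of $C_1(\xi,\eta)$. Indeed, an earlier point $z$ would satisfy $x\le z\ll w$, which is impossible since $x\notin I_1^-(w)$.

Lemma~\ref{futures} now gives
\[
J_1^+(w)\cap U=J_2^+(C_2(\xi,\eta))\cap U .
\]
The left side is nonempty by Lemma~\ref{labels}(a). So $C_2(\xi,\eta)$ is nonempty, and its first point $w'\in R_2^+(\xi)$ satisfies
\[
J_1^+(w)\cap U=J_2^+(w')\cap U\neq\emptyset .
\]
By \eqref{convex}, $w'\in W_2$. By Lemma~\ref{labels}(b), no other point of $W_2$ satisfies this identity. Hence $w'$ does not depend on $\xi$ or $\eta$, and $F(w):=w'$ has both of the stated properties.

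Exchanging the two spacetimes gives a map $W_2\to W_1$ that also preserves labels. By Lemma~\ref{labels}(b), it is the inverse of $F$.
\end{proof}

\subsection{Determination of the metric}
So far $F$ is only a map of sets, and we know that it preserves rays only as sets. We next show that, near a light ray, it also preserves their parametrizations.

\begin{lemma}\label{lengths}
Let $w\in W_1$, and let $v_r$, $0\le r\le1$, be a smooth path of future-directed vectors at $w$, lightlike for $r=0$ and timelike for $r>0$. Assume that $\xi_r=\dot\gamma^1_{v_r}(-1)$ is defined and based in $U$ for every $r$. Then $\gamma^2_{\xi_r}(1)=F(w)$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Put
\[
x(r)=\pi(\xi_r),\qquad m(r)=\sqrt{-g(\xi_r,\xi_r)},\qquad w_1=w,\qquad w_2=F(w).
\]
The function $m$ is smooth and positive on $(0,1]$, and it tends to $0$ as $r\to0$. Define
\[
\lambda_1(r)=1,\qquad\lambda_2(r)=\sigma_2\big(\xi_r,\tf_2(w_2)\big).
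\]
Both functions are smooth on the closed interval $[0,1]$. By the definition of $\xi_r$ and by Proposition~\ref{bijection},
\begin{equation}\label{focus}
\gamma^j_{\xi_r}(\lambda_j(r))=w_j,\qquad 0<r\le1,\quad j=1,2 .
\end{equation}

Fix $j$ and let $\Gamma(r,s)=\gamma^j_{\xi_r}(s)$ for $r>0$. The curves $\Gamma(r,\cdot)$ are geodesics, so
\[
\p_s\,g_j(\p_r\Gamma,\p_s\Gamma)=\tfrac12\,\p_r\,g_j(\p_s\Gamma,\p_s\Gamma)=-mm'.
\]
At $s=0$ we have $g_j(\p_r\Gamma,\p_s\Gamma)=g(x',\xi_r)$. At $s=\lambda_j(r)$, differentiating \eqref{focus} gives $\p_r\Gamma=-\lambda_j'\,\p_s\Gamma$, so that $g_j(\p_r\Gamma,\p_s\Gamma)=\lambda_j'm^2$. Integrating from $s=0$ to $s=\lambda_j(r)$, we obtain the first variation formula
\[
m\,(\lambda_jm)'=g(x',\xi_r).
\]
The right side does not depend on $j$. Hence $(\lambda_2-1)m$ is constant on $(0,1]$. It tends to $0$ as $r\to0$, because $\lambda_2$ is bounded. Therefore $\lambda_2=1$, and the claim follows from \eqref{focus}.
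\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be the bijection of Proposition~\ref{bijection}, and fix $w_0\in W_1$. The set of vectors $v\in TW_1$ for which $\gamma^1_v(-1)$ is defined and lies in $U$ is open. By \eqref{eta}, it contains a future-directed lightlike vector $v_0$ at $w_0$.

Use a time-oriented orthonormal frame near $w_0$ to identify the tangent spaces with Minkowski space. The open set above then contains a product $O\times D$, where $O\subset W_1$ is an open neighbourhood of $w_0$ and $D\subset\R^n$ is an open Euclidean ball centred at $v_0$. Let $D_+$ be the set of future-directed timelike vectors in $D$. It is open and nonempty. For $v\in D_+$, the segment $v_r=(1-r)v_0+rv$ lies in $D$ and is timelike for $r>0$. Lemma~\ref{lengths} therefore gives
\begin{equation}\label{formula}
F(w)=\gamma^2_{\xi(w,v)}(1)\quad\text{for all }(w,v)\in O\times D_+,\qquad\text{where }\xi(w,v)=\dot\gamma^1_{(w,v)}(-1).
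\end{equation}
Keeping $v$ fixed in \eqref{formula}, we see that $F$ is smooth on $O$.

The geodesic flow is a local diffeomorphism, so the vectors $\xi(w,v)$ fill an open set $N\subset\TP U$. Formula \eqref{formula} says that $F(\gamma^1_\xi(1))=\gamma^2_\xi(1)$ for $\xi\in N$. If $\xi\in N$, then $s\xi\in N$ for $s$ near $1$, and hence
\[
F(\gamma^1_\xi(s))=\gamma^2_\xi(s)\quad\text{for $s$ near $1$.}
\]
Take $\xi=\xi(w_0,v)$ with $v\in D_+$ and differentiate at $s=1$. This gives $dF_{w_0}v=\dot\gamma^2_\xi(1)$, and so
\[
g_2(dF_{w_0}v,dF_{w_0}v)=g(\xi,\xi)=g_1(v,v),\qquad v\in D_+ .
\]
Two quadratic forms that agree on a nonempty open set are equal. Thus $F^*g_2=g_1$ at $w_0$.

Since $w_0$ was arbitrary, $F$ is smooth and $F^*g_2=g_1$ on $W_1$. In particular, $dF$ is everywhere invertible. Being a bijection, $F$ is a diffeomorphism.
\end{proof}

\begin{remark}
The isometry $F$ is the identity on $U$. Indeed, Lemma~\ref{futures} with $\xi=\eta$ based at $x\in U$ gives $J_1^+(x)\cap U=J_2^+(x)\cap U$, so $F(x)=x$ by \eqref{samelabel} and Lemma~\ref{labels}(b). Note also that the proof never uses the intensity of the observed light. It is enough that $B_1(f,h)$ and $B_2(f,h)$ have the same zero set for all nonnegative $f,h\in C_c^\infty(\TP U)$.
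\end{remark}

\appendix

\section{Existence for the Boltzmann Cauchy problem}\label{appendix}

Theorem~\ref{main} takes the maps $\Phi_j$ as given. For completeness, we construct $\Phi$ and prove \eqref{linearbound}. Let $|\cdot|$ be the norm of an auxiliary Riemannian metric. As in the existence proof of \cite[Appendix B]{BKLL}, condition (5) is applied here locally uniformly in $(x,p)$. Together with condition (4), it then gives
\[
\|A(x,p,\cdot)\|_{L^1(\Sigma_{x,p})}\le C|p|,\qquad (x,p)\in\CP M .
\]

Fix a compact set $K\subset\CP\CC^+$, and let $X=\pi(K)\cup\pi(\supp A)$. By compactness, $|p|\le C_X\,d\tf(p)$ for $p\in\CP X$. Suppose that $H$ is supported over $X$ and that $|H(x,p)|\le a|p|$. Using $\tf$ as the variable of integration along geodesics, we get
\[
|\XX^{-1}H|\le a\,C_X\big(\max_X\tf-\min_X\tf\big).
\]
This applies to $H=\QQ[u,v]$. It also applies to any source $f$ supported in $K$, since $|p|$ is bounded below on $K$. Hence there is $C_0>0$ such that
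\[
\|\XX^{-1}f\|_\infty\le C_0\|f\|_\infty,\qquad\|\XX^{-1}\QQ[u,v]\|_\infty\le C_0\|u\|_\infty\|v\|_\infty
\]
for all bounded Borel functions $u$ and $v$.

Let $\rho=1/(4C_0)$ and $\|f\|_\infty\le\rho/(2C_0)$. The right side of \eqref{integrated} then maps the ball $\{\|u\|_\infty\le\rho\}$ of bounded Borel functions to itself, with Lipschitz constant at most $1/2$. Its unique fixed point $u$ is the only solution in that ball, and it vanishes over $\CC^-$ because $f$ and $A$ do. Finally, $\|u\|_\infty\le C_0\|f\|_\infty+\frac14\|u\|_\infty$, which proves \eqref{linearbound}.

\begin{thebibliography}{99}

\bibitem{BKLL} T.~Balehowsky, A.~Kujanp\"a\"a, M.~Lassas and T.~Liimatainen, \emph{An inverse problem for the relativistic Boltzmann equation}, Comm. Math. Phys. \textbf{396} (2022), 983--1049. arXiv:2011.09312.

\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{257} (2005), 43--50.

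\bibitem{CW} C.~B.~Croke and H.~Wen, \emph{Scattering data versus lens data on surfaces}, arXiv:1508.03081.

\bibitem{FLO} A.~Feizmohammadi, M.~Lassas and L.~Oksanen, \emph{Inverse problems for non-linear hyperbolic equations with disjoint sources and receivers}, Forum Math. Pi \textbf{9} (2021), e10. arXiv:2006.12158.

\bibitem{IU} J.~Ilmavirta and G.~Uhlmann, \emph{Breaking the conformal freedom of spacetime with supernova neutrino imaging}, arXiv:2112.07543.

\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. \textbf{212} (2018), 781--857. arXiv:1405.3386.

\bibitem{LUY} R.-Y.~Lai, G.~Uhlmann and Y.~Yang, \emph{Reconstruction of the collision kernel in the nonlinear Boltzmann equation}, arXiv:2003.09549.

\bibitem{LY} R.-Y.~Lai and L.~Yan, \emph{Stable determination of time-dependent collision kernel in the nonlinear Boltzmann equation}, arXiv:2309.03368.

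\bibitem{Larsson} E.~Larsson, \emph{Broken causal lens rigidity and sky shadow rigidity of Lorentzian manifolds}, arXiv:1512.05200.

\bibitem{LO} L.~Li and Z.~Ouyang, \emph{Determining the collision kernel in the Boltzmann equation near the equilibrium}, arXiv:2205.06387.

\bibitem{Michel} R.~Michel, \emph{Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques}, Invent. Math. \textbf{65} (1981), 71--83.

\bibitem{ONeill} B.~O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, New York, 1983.

\end{thebibliography}

\end{document}
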